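\documentclass[11pt,a4paper]{article}

\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Lip}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\vol}{Vol}

\title{A direct proof of the equidistribution of horospheres\\ in nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\parskip}{0.5ex plus 0.5ex minus 0.2ex}
\maketitle

\begin{abstract}
We give a short proof of Burniol Clotet's theorem that expanding horospheres of a nonpositively curved rank $1$ manifold equidistribute towards the Bowen-Margulis measure. The argument goes straight from topological mixing to equidistribution. It needs neither the mixing nor the ergodicity of the measure, and it applies to every initial distribution whose forward endpoints have a density with respect to the Patterson-Sullivan measure. For surfaces, we deduce his unique ergodicity theorem for the horocyclic flow.
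\end{abstract}

\section{Introduction}

The horocyclic flow of a compact negatively curved surface has a single invariant probability measure, by theorems of Furstenberg \cite{Furstenberg} and Marcus \cite{Marcus}. A companion statement holds in all dimensions: a piece of unstable horosphere, pushed by the geodesic flow, spreads out according to the Bowen-Margulis measure. In negative curvature M.~Babillot derived this from the mixing of that measure \cite{Babillot}; see also \cite{Roblin}, and \cite{ParkkonenPaulin} for boundaries of convex sets. For rank $1$ manifolds of nonpositive curvature, where the measure was introduced by G.~Knieper \cite{Knieper}, the result is due to S.~Burniol Clotet. The notation is recalled in Section \ref{sec:two}.

\begin{theorem*}\cite[Theorem A]{BC}
Let $M$ be a complete connected Riemannian manifold of nonpositive curvature which is non-elementary and has a closed rank $1$ geodesic. Suppose that its geodesic flow $g_t$ is topologically mixing on the nonwandering set and that its Bowen-Margulis measure $\mu$ is finite. If $H\subset T^1M$ is an unstable horosphere through a nonwandering vector and $U\subset H$ is open with $0<\mu_H(U)<\infty$, then
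\[
\frac{1}{\mu_H(U)}\int_U f\circ g_t\,\dd\mu_H\xrightarrow[t\to+\infty]{}\frac{1}{\mu(T^1M)}\int_{T^1M}f\,\dd\mu
\]
for all bounded uniformly continuous $f:T^1M\to\RR$.
\end{theorem*}

The proof in \cite{BC}, the only one we know of, has five stages. A closing lemma shows that the length spectrum is non-arithmetic. Babillot's cross-ratio argument then shows that $\mu$ is mixing; the mixing theorems of \cite{Ricks,Link,LiuLiu} also go through the length spectrum. Small rank $1$ pieces of $H$ are thickened into boxes, to which mixing applies. Vectors of higher rank are discarded using the ergodicity given by the Hopf-Tsuji-Sullivan dichotomy of \cite{LinkPicaud}. Finally, the pieces are patched together.

We replace this chain by one compactness argument. It makes no use of the shape of $U$, so it proves the following more general statement.

\begin{theoremalpha}\label{thmA}
Let $M$ be as in the theorem above, with universal cover $\tilde M$. Let $m$ be a Borel probability measure on $T^1\tilde M$ whose image under the forward endpoint map $v\mapsto v_+$ is absolutely continuous with respect to the Patterson-Sullivan measure. Then, for every bounded continuous $f:T^1M\to\RR$ with lift $\tilde f$,
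\[
\int_{T^1\tilde M}\tilde f\circ g_t\,\dd m\xrightarrow[t\to+\infty]{}\frac{1}{\mu(T^1M)}\int_{T^1M}f\,\dd\mu .
\]
\end{theoremalpha}

The measures $\mu_H$ have this absolute continuity property by their very definition, so Theorem \ref{thmA} contains the previous theorem.

Two observations make the proof short. First, we take weak limits of $f\circ g_t$ on the boundary at infinity. This produces one function, constant on stable horospheres and Lipschitz along the flow, which gives the limit for all the measures $m$ at once. Nothing has to be thickened or patched. Second, this function oscillates little on the image of a small box under $g_t$, \emph{however large $t$ is}. Topological mixing then forces it to be constant, with no closing lemma, cross-ratio or ergodicity.

We keep two ingredients of the earlier proofs and include their short arguments. One is Knieper's observation that the stable horosphere of a recurrent rank $1$ vector is contracted (Lemma \ref{contraction}). The other is Babillot's principle that weak limits are also constant on unstable horospheres, which we prove by the Hilbert space argument of Y.~Coud\`ene \cite{Coudene07,CHT} (Lemma \ref{symmetry}). Our use of Fubini's theorem in a box goes back to Hopf. The general plan of extracting a limit function and showing that it is constant is that of Coud\`ene's proof of unique ergodicity \cite{Coudene09}.

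The second result of \cite{BC} concerns surfaces. Let $\Sigma\subset T^1M$ be the union of the horocycles that contain a recurrent rank $1$ vector, and let $h_s$ be the flow along these horocycles parametrized by the measures $\mu_H$.

\begin{theoremalpha}\label{thmB}\cite[Theorem B]{BC}
Let $M$ be a complete connected orientable rank $1$ surface of nonpositive curvature. Suppose that $M$ satisfies the duality condition and that $\mu$ is finite. Then the only finite $h_s$-invariant Borel measures on $\Sigma$ are the multiples of $\mu|_\Sigma$.
\end{theoremalpha}

We deduce it from Theorem \ref{thmA} in Section \ref{sec:three}. The renormalization is the one used in \cite{Marcus,Coudene09,BC}, but we do without the Arzel\`a-Ascoli theorem and the ergodic decomposition.

\section{Measures on the horospheres and equidistribution}\label{sec:two}

\subsection{Notation}

Throughout this section $M=\tilde M/\Gamma$ satisfies the hypotheses of Theorem \ref{thmA}. We write $d$ for the distance on $\tilde M$, $\pi:T^1\tilde M\to\tilde M$ for the projection, and $v_\pm\in\partial\tilde M$ for the endpoints of the geodesic of $v$. Functions on $T^1M$ are identified with their lifts. The limit set $\Lambda$ of $\Gamma$ is infinite, since $M$ is non-elementary. As in \cite{BC}, the \emph{nonwandering set} is the projection to $T^1M$ of $\Omega=\{v\mid v_-,v_+\in\Lambda\}$. A vector $v\in T^1\tilde M$ is \emph{forward recurrent} if $\gamma_ng_{t_n}v\to v$ for some $\gamma_n\in\Gamma$ and $t_n\to+\infty$, and \emph{recurrent} if $v$ and $-v$ are both forward recurrent.

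The Busemann cocycle $\beta_\xi(x,y)=\lim_{z\to\xi}\big(d(x,z)-d(y,z)\big)$ is continuous in $(\xi,x,y)$ and invariant under isometries. Fix $x_0\in\tilde M$ and put
\[
a(v)=\beta_{v_-}(\pi v,x_0),\qquad b(v)=\beta_{v_+}(x_0,\pi v).
\]
Then $a(g_tv)=a(v)+t$, $b(g_tv)=b(v)+t$ and $a(v)=-b(-v)$. The unstable horospheres are the level sets of $v\mapsto(v_-,a(v))$, and the stable ones are the level sets of $v\mapsto(v_+,b(v))$.

Let $\Reg\subset T^1\tilde M$ be the set of \emph{rank $1$} vectors, those whose geodesic has no nonzero parallel normal Jacobi field. We use three standard geometric facts.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The function $t\mapsto d(\pi g_tv,\pi g_tw)$ is convex, hence nonincreasing when $v_+=w_+$. If it is constant and $v\in\Reg$, then $w=g_sv$ for some $s$, by the flat strip theorem \cite[I.5.4 and I.5.8]{Ballmann95}.
\item\label{G2} The set $\Reg$ is open, and $v\mapsto(v_-,v_+,a(v))$ is a homeomorphism from $\Reg$ onto $E\times\RR$ for an open set $E\subset\partial\tilde M\times\partial\tilde M$ \cite[Lemma III.3.1]{Ballmann95}.
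\item\label{G3} Every $\Gamma$-orbit in $\Lambda$ is dense in $\Lambda$ \cite[Proposition 2.8]{Ballmann82}.
\end{enumerate}
Using \ref{G2}, we write rank $1$ vectors as triples, so that $g_t(\xi,\eta,s)=(\xi,\eta,s+t)$.

The distance $D(v,w)=\max_{|t|\le1}d(\pi g_tv,\pi g_tw)$ induces the usual topology of $T^1\tilde M$ and is invariant under $\Gamma$ and the flip $v\mapsto-v$. Let $\Lip$ be the set of bounded functions on $T^1M$ that are $1$-Lipschitz for the quotient distance. For any finite Borel measure, $\Lip$ spans a dense subspace of $L^2$. By the portmanteau theorem, it suffices to prove Theorem \ref{thmA} for $f\in\Lip$.

\subsection{Definition of the measures}

Let $\{\mu_x\}_{x\in\tilde M}$ be the Patterson-Sullivan density, of dimension the critical exponent $\delta$ of $\Gamma$. These are nonzero finite measures on $\Lambda$ such that $\gamma_*\mu_x=\mu_{\gamma x}$ and $\dd\mu_y(\xi)=e^{\delta\beta_\xi(x,y)}\dd\mu_x(\xi)$. Put $\nu=\mu_{x_0}$. Its support is $\Lambda$, by \ref{G3}. The Bowen-Margulis measure, and the measure on an unstable horosphere $H$, are defined by
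\begin{align*}
\mu(S)&=\iint\vol\big(\pi\{v\in S\mid v_-=\xi,\ v_+=\eta\}\big)\,e^{\delta(b-a)}\,\dd\nu(\xi)\,\dd\nu(\eta),\\
\mu_H(S)&=\int\vol\big(\pi\{v\in S\mid v_+=\eta\}\big)\,e^{\delta b}\,\dd\nu(\eta)\qquad(S\subset H).
\end{align*}
In the first line $\vol$ is the volume on the union of the geodesics from $\xi$ to $\eta$. In the second it is the volume on $\pi\{v\in H\mid v_+=\eta\}$, a Dirac mass when this set is a point. The exponential factors are constant on these fibers.

The measure $\mu$ is invariant under $\Gamma$, the flow and the flip. It induces a measure on $T^1M$, also written $\mu$, which is finite by hypothesis. On $\Reg$ it is equivalent to $\dd\nu(\xi)\,\dd\nu(\eta)\,\dd s$, so every open subset of $\Reg$ that meets $\Omega$ has positive measure. We scale $\nu$ so that $\mu(T^1M)=1$.

Call a Borel measure on $T^1\tilde M$ \emph{admissible} if it vanishes on $\{v\mid v_+\in N\}$ whenever $\nu(N)=0$. The formulas show that $\mu$ and all the $\mu_H$ are admissible. This is the only property of $\mu_H$ needed for equidistribution.

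\subsection{Equidistribution of horospheres}

The first two lemmas show that almost every stable horosphere is contracted by the flow. The first one is \cite[Proposition 4.1]{Knieper} together with \cite[Lemma 2.3]{BC}.

\begin{lemma}\label{contraction}
Let $v\in\Reg$ be forward recurrent. If $w_+=v_+$ and $b(w)=b(v)$, then $w\in\Reg$ and $D(g_tv,g_tw)\to0$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
By \ref{G1}, $d(\pi g_tv,\pi g_tw)$ decreases to a limit $r$. Let $\gamma_ng_{t_n}v\to v$ with $t_n\to+\infty$. Along a subsequence, $\gamma_ng_{t_n}w$ converges to a vector $w'$. In the limit, $d(\pi g_tv,\pi g_tw')=r$ for all $t\in\RR$, and $\beta_{v_+}(\pi v,\pi w')=0$. The first equality gives $w'=g_sv$ by \ref{G1}, and the second gives $s=0$. Hence $r=0$, and $w\in\Reg$ because $\Reg$ is open and invariant.
\end{proof}

\begin{lemma}\label{fubini}
Let $Z\subset T^1\tilde M$ have full $\mu$-measure. For $\nu$-almost every $\eta$, there is $v\in\Reg$ such that $v_+=\eta$ and $g_sv\in Z$ for almost every $s\in\RR$.
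\end{lemma}

\begin{proof}
Take an open set $A\times B\subset E$ containing the pair of endpoints of a lifted closed rank $1$ geodesic. Both $A$ and $B$ meet $\Lambda$. For $\gamma\in\Gamma$ we have $\nu(\gamma A)>0$, so Fubini's theorem on $\gamma A\times\gamma B\times\RR$ proves the claim for almost every $\eta\in\gamma B$. The countably many sets $\gamma B$ cover $\Lambda$, by \ref{G3}.
\end{proof}

By Poincar\'e recurrence, we may take for $Z$ the set of forward recurrent vectors. So $\nu$-almost every $\eta$ is the forward endpoint of a forward recurrent rank $1$ vector. Its orbit meets all the stable horospheres centered at $\eta$. Lemma \ref{contraction} therefore shows that, for $\nu$-almost every $\eta$,
\begin{equation}\label{good}
w_+=w'_+=\eta,\ \ b(w)=b(w')\quad\Longrightarrow\quad w\in\Reg,\ \ D(g_tw,g_tw')\xrightarrow[t\to+\infty]{}0 .
\end{equation}
In particular $\Omega\cap\Reg$ has full $\mu$-measure. We now construct the limit function.

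\begin{lemma}\label{compactness}
Let $f\in\Lip$. From any sequence tending to $+\infty$ we can extract a subsequence $(t_n)$ with the following property. There is a bounded Borel function $F$ on $\partial\tilde M\times\RR$, $1$-Lipschitz in the second variable, such that $\Phi(v):=F(v_+,b(v))$ satisfies
\begin{equation}\label{limit}
\int f\circ g_{t_n}\,\dd m\longrightarrow\int\Phi\,\dd m\qquad\text{for every finite admissible }m .
\end{equation}
Moreover, $f\circ g_{t_n}$ converges weakly in $L^2(T^1M,\mu)$, and the lift of the limit equals $\Phi$ almost everywhere.
\end{lemma}

\begin{proof}
Let $u_\eta$ be the unit vector at $x_0$ pointing to $\eta$. The functions $F_t(\eta,s)=f(g_{t+s}u_\eta)$ are uniformly bounded and $1$-Lipschitz in $s$. By a diagonal extraction, $F_{t_n}(\cdot,q)$ has a weak-$*$ limit $F(\cdot,q)$ in $L^\infty(\nu)$ for every $q\in\mathbb Q$. Outside a single null set of $\eta$, the function $F(\eta,\cdot)$ on $\mathbb Q$ obeys the same bound and is $1$-Lipschitz. Set $F=0$ over that null set and extend $F$ to all real $s$ by continuity.

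Let $m$ be admissible, of mass $1$. Applying \eqref{good} to $v$ and $g_{b(v)}u_{v_+}$ gives $f(g_{t_n}v)-F_{t_n}(v_+,b(v))\to0$ for $m$-almost every $v$. So \eqref{limit} reduces to
\[
\int(F_{t_n}-F)(v_+,b(v))\,\dd m(v)\longrightarrow0 .
\]
Rounding $b$ down to a multiple of $1/k$, for a positive integer $k$, changes this integral by at most $2/k$ and turns it into
\[
\sum_{q\in\frac1k\mathbb Z}\int(F_{t_n}-F)(\eta,q)\,\rho_q(\eta)\,\dd\nu(\eta),
\]
where $\rho_q\nu$ is the image under $v\mapsto v_+$ of the restriction of $m$ to $\{q\le b<q+1/k\}$. Each term tends to $0$, and so does the sum because $\sum_q\|\rho_q\|_1=1$. Letting $k\to\infty$ proves \eqref{limit}.

Finally, extract further so that $f\circ g_{t_n}$ converges weakly in $L^2(T^1M,\mu)$. To identify the limit, apply \eqref{limit} to the restrictions of $\mu$ to Borel sets that inject into $T^1M$.
\end{proof}

By reversing time, one sees that the limit is also a function of the unstable horosphere \cite{Babillot,Coudene07}.

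\begin{lemma}\label{symmetry}
In Lemma \ref{compactness}, there is a Borel function $F^-$ such that $\Phi(v)=F^-(v_-,a(v))$ for $\mu$-almost every $v$.
\end{lemma}

\begin{proof}
The elements of $L^2(T^1M,\mu)$ whose lift is almost everywhere a Borel function of $(v_-,a(v))$ form a closed, flow-invariant subspace $I$. The orthogonal projection $Q$ onto $I^\perp$ thus commutes with the flow. Let $\psi\in\Lip$. By Lemma \ref{compactness} and the flip, all weak limit points of $\psi\circ g_{-t_n}$ lie in $I$. Hence
\[
\langle\psi,Q\Phi\rangle=\lim_n\langle\psi,Q(f\circ g_{t_n})\rangle=\lim_n\langle\psi\circ g_{-t_n},Qf\rangle=0 .
\]
Since $\Lip$ spans a dense subspace, $Q\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $f\in\Lip$ and $\lambda=\int f\,\dd\mu$. Given a sequence tending to $+\infty$, take $(t_n)$, $F$, $\Phi$ and $F^-$ from Lemmas \ref{compactness} and \ref{symmetry}. By \eqref{limit}, it is enough to show that $\Phi=\lambda$ holds $m$-almost everywhere.

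Fix $\varepsilon>0$. By a \emph{box} we mean an open set $W=A\times B\times J\subset\Reg$ which meets $\Omega$ and on which $b$ varies by at most $\varepsilon$. Countably many boxes cover $\Omega\cap\Reg$. Given a box, we have $\Phi(\xi,\eta,s)=F^-(\xi,s)$ almost everywhere on $A\times B\times\RR$, and $\nu(B)>0$. By Fubini's theorem there is $\eta_0\in B$ such that $F^-(\xi,s)=\Phi(\xi,\eta_0,s)$ for almost every $(\xi,s)\in A\times\RR$. So, for every $t\in\RR$ and almost every $(\xi,\eta,s)\in W$,
\[
\Phi(\xi,\eta,s+t)=\Phi(\xi,\eta_0,s+t)=F\big(\eta_0,\,b(\xi,\eta_0,s)+t\big).
\]
As $(\xi,\eta_0,s)\in W$ and $F(\eta_0,\cdot)$ is $1$-Lipschitz, \emph{the essential range of $\Phi$ on $g_tW$ has diameter at most $\varepsilon$, for every $t$}.

Let $W$ and $W'$ be two boxes. Topological mixing provides $t\in\RR$ and $\gamma,\gamma'\in\Gamma$ such that the open sets $g_tW\cap\gamma W$ and $g_tW\cap\gamma'W'$ both meet $\Omega$, and hence have positive measure. Since $\Phi$ is $\Gamma$-invariant almost everywhere, its essential range on $g_tW$ meets its essential ranges on $W$ and on $W'$. Its essential range on $W\cup W'$ thus has diameter at most $3\varepsilon$. The boxes and $\varepsilon$ being arbitrary, $\Phi$ is constant $\mu$-almost everywhere. The constant is $\lambda$, because $\Phi$ is a weak limit of functions of integral $\lambda$.

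Now apply Lemma \ref{fubini} to $Z=\{\Phi=\lambda\}$. For $\nu$-almost every $\eta$, the continuous function $F(\eta,\cdot)$ equals $\lambda$ almost everywhere, hence everywhere. Thus $\Phi(v)=\lambda$ for \emph{all} vectors $v$ with $v_+=\eta$. Since $m$ is admissible, the proof is complete.
\end{proof}

To recover the theorem quoted in the introduction, lift $H$ to a horosphere $\tilde H\subset T^1\tilde M$ and choose a Borel set $\tilde U\subset\tilde H$ that projects bijectively onto $U$. Then apply Theorem \ref{thmA} to the admissible probability measure $m=\mu_{\tilde H}|_{\tilde U}/\mu_H(U)$.

\section{Unique ergodicity of the horocyclic flow}\label{sec:three}

\subsection{Horocycles of surfaces}

Let $M$ now be as in Theorem \ref{thmB}. The duality condition says that all vectors are nonwandering, so $\Lambda$ is the whole circle $\partial\tilde M$. Such a surface has a closed rank $1$ geodesic \cite[Section III.3]{Ballmann95}. Its universal cover satisfies the visibility axiom, so distinct boundary points are joined by a geodesic \cite[Proposition 2.5]{Eberlein79}, and its geodesic flow is topologically mixing \cite[Theorem 6.3]{Eberlein73}. Theorem \ref{thmA} therefore applies. Also $\delta>0$, since $\Gamma$ contains a nonabelian free group (see \cite[Section 1]{Link}).

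The measure $\nu$ has no atoms. Indeed, by Lemma \ref{fubini} an atom $\eta$ would be the forward endpoint of a vector $u$ with $\gamma_ng_{t_n}u\to u$ and $t_n\to+\infty$. Then $\beta_\eta(x_0,\gamma_n^{-1}x_0)=t_n+O(1)$, and the masses $\nu(\{\gamma_n\eta\})=e^{\delta\beta_\eta(x_0,\gamma_n^{-1}x_0)}\nu(\{\eta\})$ would be unbounded.

The lift $\tilde\Sigma$ of $\Sigma$ is invariant under $\Gamma$ and $g_t$, and has full $\mu$-measure. Let $v\in\tilde\Sigma$, and let $w$ be a recurrent rank $1$ vector on its horocycle. By Lemma \ref{contraction} applied to $-w$ and $-v$, we have $v\in\Reg$, and there are $\gamma_n\in\Gamma$ and $t_n\to+\infty$ such that
\begin{equation}\label{return}
v_n:=\gamma_ng_{-t_n}v\longrightarrow w .
\end{equation}

\subsection{Definition of the horocyclic flow}

Orient the circle $\partial\tilde M$. This orientation is preserved by $\Gamma$ and orders the complement of any point. The horocycle $H$ of $v\in\tilde\Sigma$ is parametrized by $v^\eta:=(v_-,\eta,a(v))$ for $\eta\ne v_-$. The signed $\mu_H$-measure of the arc from $v$ to $v^\eta$ is
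\[
\ell_v(\eta)=\int_{v_+}^{\eta}e^{\delta b(v^\zeta)}\,\dd\nu(\zeta).
\]
It satisfies $\ell_{\gamma v}(\gamma\eta)=\ell_v(\eta)$ and $\ell_{g_tv}=e^{\delta t}\ell_v$. By \ref{G2} and the absence of atoms, $v^\eta$ and $\ell_v(\eta)$ are continuous in $(v,\eta)$. The function $\ell_v$ is strictly increasing, since $\nu$ has full support. It is onto $\RR$: with the notation of \eqref{return}, its range is $e^{\delta t_n}$ times that of $\ell_{v_n}$, which contains a fixed neighborhood of $0$ for large $n$.

The horocyclic flow is thus well defined by $h_s(v)=v^\eta$, where $\ell_v(\eta)=s$. It is continuous in $(s,v)$, by the continuity and strict monotonicity of $\ell$. It commutes with $\Gamma$ and satisfies $g_th_s=h_{se^{\delta t}}g_t$. It preserves each $\mu_H$, hence also $\mu$, which is an integral of the measures $\mu_H$.

\subsection{Unique ergodicity on $\Sigma$}

\begin{proof}[Proof of Theorem \ref{thmB}]
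Let $\sigma$ be an $h_s$-invariant probability measure on $\Sigma$ and let $f\in\Lip$. By Birkhoff's theorem, the limit $f^*(v)=\lim_{r\to+\infty}\frac1r\int_0^rf(h_sv)\,\dd s$ exists $\sigma$-almost everywhere, and $\int f^*\,\dd\sigma=\int f\,\dd\sigma$. Since $\Lip$ determines measures, it suffices to show that $f^*(v)=\int f\,\dd\mu$ whenever the limit exists.

Lift $v$ to $\tilde\Sigma$, take $v_n\to w$ as in \eqref{return}, and fix $\zeta$ with $\ell_w(\zeta)=1$. Then $r_n:=e^{\delta t_n}\ell_{v_n}(\zeta)$ tends to $+\infty$, and the commutation relation gives
\[
\frac1{r_n}\int_0^{r_n}f(h_sv)\,\dd s=\frac1{\ell_{v_n}(\zeta)}\int_{(v_n)_+}^{\zeta}f(g_{t_n}v_n^\eta)\,e^{\delta b(v_n^\eta)}\,\dd\nu(\eta).
\]
We have $v_n^\eta\to w^\eta$ uniformly for $\eta$ in a neighborhood of the arc $[w_+,\zeta]$. These two vectors have the same forward endpoint, so for $t_n\ge1$ property \ref{G1} yields
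\[
|f(g_{t_n}v_n^\eta)-f(g_{t_n}w^\eta)|\le d(\pi v_n^\eta,\pi w^\eta).
\]
As $\nu$ has no atom at $w_+$, replacing $v_n$ by $w$ throughout produces an error that tends to $0$:
\[
\frac1{r_n}\int_0^{r_n}f(h_sv)\,\dd s=\int_{w_+}^{\zeta}f(g_{t_n}w^\eta)\,e^{\delta b(w^\eta)}\,\dd\nu(\eta)+o(1).
\]
The last integral is the average of $f\circ g_{t_n}$ on a fixed arc of horocycle. By Theorem \ref{thmA}, it tends to $\int f\,\dd\mu$.
\end{proof}

\subsection{Final remark}

The mixing of $\mu$, from which the earlier proofs start, is here a consequence: take $m$ absolutely continuous with respect to $\mu$ in Theorem \ref{thmA}. Moreover, topological mixing served only to make an image of one box meet two given boxes in $T^1M$. It is therefore enough to assume that the flow is topologically weakly mixing on the rank $1$ part of the nonwandering set.

\begin{thebibliography}{99}

\bibitem{Babillot} M.~Babillot, On the mixing property for hyperbolic systems, \emph{Israel J. Math.} 129 (2002), 61--76.

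\bibitem{Ballmann82} W.~Ballmann, Axial isometries of manifolds of non-positive curvature, \emph{Math. Ann.} 259 (1982), 131--144.

\bibitem{Ballmann95} W.~Ballmann, \emph{Lectures on spaces of nonpositive curvature}, DMV Seminar 25, Birkh\"auser, 1995.

\bibitem{BC} S.~Burniol Clotet, Equidistribution of horospheres in nonpositive curvature, \emph{Ergodic Theory Dynam. Systems}; arXiv:2007.05253, whose numbering we follow.

\bibitem{Coudene07} Y.~Coud\`ene, On invariant distributions and mixing, \emph{Ergodic Theory Dynam. Systems} 27 (2007), 109--112.

\bibitem{Coudene09} Y.~Coud\`ene, A short proof of the unique ergodicity of horocyclic flows, in \emph{Ergodic theory}, Contemp. Math. 485, Amer. Math. Soc., 2009, 85--89.

\bibitem{CHT} Y.~Coud\`ene, B.~Hasselblatt and S.~Troubetzkoy, Multiple mixing from weak hyperbolicity by the Hopf argument, arXiv:1406.4015.

\bibitem{Eberlein73} P.~Eberlein, Geodesic flows on negatively curved manifolds II, \emph{Trans. Amer. Math. Soc.} 178 (1973), 57--82.

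\bibitem{Eberlein79} P.~Eberlein, Surfaces of nonpositive curvature, \emph{Mem. Amer. Math. Soc.} 20 (1979), no.~218.

\bibitem{Furstenberg} H.~Furstenberg, The unique ergodicity of the horocycle flow, in \emph{Recent advances in topological dynamics}, Lecture Notes in Math. 318, Springer, 1973, 95--115.

\bibitem{Knieper} G.~Knieper, The uniqueness of the measure of maximal entropy for geodesic flows on rank $1$ manifolds, \emph{Ann. of Math.} 148 (1998), 291--314.

\bibitem{Link} G.~Link, Equidistribution and counting of orbit points for discrete rank one isometry groups of Hadamard spaces, \emph{Tunis. J. Math.} 2 (2020), no.~4; arXiv:1808.03223.

\bibitem{LinkPicaud} G.~Link and J.-C.~Picaud, Ergodic geometry for non-elementary rank one manifolds, \emph{Discrete Contin. Dyn. Syst.} 36 (2016), 6257--6284.

\bibitem{LiuLiu} F.~Liu and X.~Liu, Measures of maximal entropy for geodesic flows on noncompact manifolds of nonpositive curvature, arXiv:2610.37439.

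\bibitem{Marcus} B.~Marcus, Unique ergodicity of the horocycle flow: variable negative curvature case, \emph{Israel J. Math.} 21 (1975), 133--144.

\bibitem{ParkkonenPaulin} J.~Parkkonen and F.~Paulin, Skinning measures in negative curvature and equidistribution of equidistant submanifolds, arXiv:1202.6398.

\bibitem{Ricks} R.~Ricks, Flat strips, Bowen-Margulis measures, and mixing of the geodesic flow for rank one CAT(0) spaces, arXiv:1410.3921.

\bibitem{Roblin} T.~Roblin, Ergodicit\'e et \'equidistribution en courbure n\'egative, \emph{M\'em. Soc. Math. Fr.} 95 (2003).

\end{thebibliography}

\end{document}
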